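\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{counterexample}[thm]{Counterexample}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ep}{\mathcal{E}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{An Optimal Stochastic Gronwall Lemma and Path-Dependent SDEs Driven by General Martingale Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest probability with which a non-negative process can reach a given level if it satisfies a Gronwall--Bihari inequality containing a local martingale and, under the integral, its own running supremum. The nonlinearity is an arbitrary positive non-decreasing function. We solve the problem for predictable and for merely adapted integrators; the two answers differ. In the linear case we also find the best constants in the moment estimates for integrators with jumps. As an application, we prove well-posedness of path-dependent equations under one-sided Osgood conditions, for noise whose predictable quadratic variation may be random and discontinuous, together with an optimal tail bound for the solution.
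\end{abstract}

\noindent\textbf{\textit{Keywords: }}stochastic Gronwall lemma, Bihari inequality, sharp martingale inequality, path-dependent stochastic differential equations, monotone coefficients

\section{Introduction}

Let $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfy the usual conditions and let $r>0$. We are interested in the $\R^d$-valued equation
\begin{equation}\label{sde}
\begin{dcases}
\de X(t)=f(t,\omega,X)\,\de\Lambda(t)+\int_U g(t,\omega,X,\xi)\,\tilde M(\de t,\de\xi),\\
X(t)=z(t),\quad t\in[-r,0],
\end{dcases}
\end{equation}
whose coefficients may depend on the whole past of $X$. Here $\tilde M$ is a martingale measure and the predictable increasing process $\Lambda$ is its clock; Section \ref{sec:sde} gives the details. Suppose that $\Lambda(t)=t$ and that $f$ and $g$ obey joint one-sided bounds in terms of the supremum norm. Then well-posedness was proved by von Renesse and Scheutzow \cite{RS} for Wiener noise, by Mehri and Scheutzow \cite[Theorem 3.2]{MS} for martingale measures with deterministic intensity, and by Geiss \cite{G2} for L\'evy noise and non-Lipschitz moduli. Equations without memory but with a general clock were treated by Gy\"ongy and Krylov \cite{GK}.

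Under such conditions, It\^o's formula leads to an inequality
\begin{equation}\label{intro-ineq}
0\le Z(t)\le\int_0^t\eta(Z^*(s^-))\,\de A(s)+M(t)+H(t),
\end{equation}
where $Z^*(t)=\sup_{s\le t}Z(s)$, $M$ is a local martingale, and $\eta$, $A$, $H$ are non-decreasing. A stochastic Gronwall lemma is a bound for $Z^*(T)$ which does not involve $M$. For $\eta(y)=y$ and deterministic $A$, moments of order $p\in(0,1)$ were estimated in \cite{RS} for continuous processes and in \cite[Theorem 2.2]{MS} for c\`adl\`ag ones. (For the version without the supremum, see \cite{S}.) The best result known to us is due to Geiss \cite{G1}. If $A$ is predictable, and $H$ is predictable or $M$ has no negative jumps, then
\begin{equation}\label{geiss}
\E\Big[e^{-\frac{p}{1-p}A(T)}Z^*(T)^p\Big]\le c_p\,\E\big[H(T)^p\big],\qquad c_p:=\frac{p^{-p}}{1-p}.
\end{equation}
She showed that neither $c_p$, which is the best constant in Lenglart's inequality \cite{GS}, nor the rate $p/(1-p)$ can be lowered for all $A$ simultaneously. In \cite{G1,G2} she also proved moment bounds for convex and for certain concave $\eta$, and Osgood-type criteria for general $\eta$. Moreover, she found that the tail estimate $\PP(Z^*(T)\ge u)=O(1/u)$, which holds in the linear case without the supremum, fails for \eqref{intro-ineq}.

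In this paper we find the exact tail bound, for every $\eta$ and every level $u$ (Theorem \ref{thm:tail}). For example, let $\eta(y)=y$, $A(T)\le a$, $\E H(T)\le h$ and $\ell:=\log(u/h)\ge a>0$. Taking the supremum over all processes which satisfy \eqref{intro-ineq}, we obtain
\begin{equation}\label{intro-main}
\sup\PP\big(Z^*(T)\ge u\big)=
\begin{dcases}
\PP(N_a\ge N'_\ell)+\PP(N_a>N'_\ell)&\text{for predictable }A,\\
\big(he^a/u\big)^{1/(1+a)}&\text{for adapted }A,
\end{dcases}
\end{equation}
where $N_a$ and $N'_\ell$ are independent Poisson variables with means $a$ and $\ell$. As $u\to\infty$, the first expression is of order $u^{-1}\ell^{-1/4}e^{2\sqrt{a\ell}}$. The bound obtained from \cite{G1} by Markov's inequality with the best $p$ is larger by a factor of order $\ell^{3/4}$. We also show that \eqref{geiss} can be strictly improved whenever $A$ jumps. The exponential is replaced by a product over the jumps, and the new constant is the best one for each individual deterministic $A$ which does not jump at $T$ (Theorem \ref{thm:mom}). Finally, Theorem \ref{thm:sde} gives well-posedness of \eqref{sde} for a general clock, with a bound for the solution that is already optimal for Wiener noise.

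We use the method of special functions \cite{B}. Our functions are affine in the current value of the process, like those of Az\'ema and Yor \cite{AY}. The extremal behaviour is a form of bold play with a deadline; compare \cite{SW}.

\section{Optimal Stochastic Gronwall Lemma}\label{sec:gron}

In this section, $\eta:[0,\infty)\to[0,\infty)$ is non-decreasing and positive on $(0,\infty)$, and $\eta(\infty):=\sup\eta$. Integrals $\int_0^t$ are taken over $(0,t]$. We write $\E_0$ and $\PP_0$ for conditioning on $\F_0$, and $C^c$ for the continuous part of a process $C$ of finite variation. Given a level $u>0$, put
\[
\Gamma(y):=\int_{y\wedge u}^u\frac{\de z}{\eta(z)},\qquad \beta(t):=\inf\{y>0:\Gamma(y)\le t\}.
\]
Thus $\Gamma(y)$ is the time in which the equation $y'=\eta(y)$ leads from $y$ to $u$. Let $e_k,e_k'$, $k\ge0$, be independent standard exponential variables. For $h>0$ and $a\ge0$ define
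\[
y_k:=h\exp(e_0+\dots+e_k),\qquad
\Theta:=\min_{k\ge0}\Big\{\sum_{i<k}\frac{y_i}{\eta(y_i)}\,e_i'+\Gamma(y_k)\Big\},
\]
\begin{equation}\label{def}
\Psi(a,h,u):=\PP(\Theta\le a),\qquad
\Phi(a,h,u):=\exp\Big(-\int_h^{h\vee\beta(a)}\frac{\de z}{z+a\eta(z)}\Big).
\end{equation}
Both functions equal $1$ for $h\ge\beta(a)$. At $h=0$ we define them by their limits, which exist by Lemma \ref{lem:prop}(ii).

To interpret $\Psi$, think of a gambler who has income $\eta(y)$ per unit time when his record fortune is $y$. He at once plays all he has in a fair game until it is lost. His records are then $y_0,y_1,\dots$, and he waits the time $e_i'y_i/\eta(y_i)$ at $y_i$. He stops playing as soon as the income alone will take him to $u$ by time $a$. We will show that nothing does better. The main point is the monotonicity $S_t\ge0$ in the next lemma, where subscripts denote partial derivatives.

\begin{lem}\label{lem:bell}
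Let $\eta$ be $C^1$ on $(0,\infty)$, let $0<\eps<u$ and let $\Upsilon\in\{\Psi,\Phi\}$. There are $C^1$ functions $W,S$ on $[0,\Gamma(\eps)]\times[\eps,u]$ such that on the subset $D:=\{(t,y):y\le\beta(t)\}$
\begin{equation}\label{bell1}
S>0,\qquad S_t\ge0,\qquad S_y\le0,\qquad W_y=-yS_y,\qquad W+yS=\Upsilon(t,y,u).
\end{equation}
Moreover, on $D$,
\begin{enumerate}[label=(\roman*)]
\item if $\Upsilon=\Psi$, then $W(t,y)=\eta(y)\int_0^tS(s,y)\,\de s$, $S(0,y)=1/u$, and $S_t\le c\,(\beta(t)-y)$ for a constant $c$;
\item if $\Upsilon=\Phi$, then $W(t,y)=t\eta(y)S(t,y)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Part (i)]
Note that $\beta(0)=u$ and $\beta'=-\eta(\beta)$. Put $\lambda(y):=\eta(y)/y$ and $\mathcal Rm(t,y):=\int_y^{\beta(t)}m(t,z)z^{-1}\de z$. The linear Volterra equation
\[
m(t,y)=\eta'(y)\Big(\frac{e^{-\lambda(y)t}}{u}+\int_0^te^{-\lambda(y)(t-s)}\mathcal Rm(s,y)\,\de s\Big)
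\]
has a continuous solution on the rectangle, given by Picard iteration from $0$. On $D$ the iteration uses only values on $D$ and has non-negative coefficients. Hence $m\ge0$ on $D$. Define
\[
S(t,y):=\frac1u+\int_0^t\mathcal Rm(s,y)\,\de s,\qquad W(t,y):=\eta(y)\int_0^tS(s,y)\,\de s .
\]
Then $S_t=\mathcal Rm$ and $yS_y=-\int_0^tm\,\de s$, which gives all the asserted inequalities. Integrating $m_t=\eta'\mathcal Rm-\lambda m$ from $m(0,\cdot)=\eta'/u$, we find $m=\eta'S+\eta S_y=(\eta S)_y$. Therefore $W_y=\int_0^tm\,\de s=-yS_y$.

It remains to identify $J:=W+yS$. We have $J_y=S$, $J(0,u)=1$ and
\[
\frac{\de}{\de t}J(t,\beta(t))=\big(\eta S+y\,\mathcal Rm-\eta S\big)(t,\beta(t))=0 .
\]
Consequently,
\begin{equation}\label{system}
(J/y)_y=-W/y^2,\qquad W_t=\lambda(J-W),\qquad J(t,\beta(t))=1,\qquad W(0,y)=0 .
\end{equation}
For $y\ge\eps$, let $(\varphi,\psi):=(W,J)$ if $t<\Gamma(y)$, and $\varphi=\psi:=1$ otherwise. By \eqref{system},
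\[
\psi(t,y)=\int_y^\infty\varphi(t,z)\frac{y}{z^2}\,\de z,\qquad
\varphi(t,y)=\begin{dcases}\int_0^t\lambda(y)e^{-\lambda(y)s}\psi(t-s,y)\,\de s,&t<\Gamma(y),\\ 1,&t\ge\Gamma(y).\end{dcases}
\]
Since $\lambda$ is bounded on $[\eps,u]$, iteration shows that this system has only one bounded Borel solution. Now $y_0$ has density $h/z^2$ on $(h,\infty)$. Given $y_0=y$, we have $\Theta=\Gamma(y)\wedge(e_0'/\lambda(y)+\Theta')$, where $\Theta'$ is independent of $e_0'$ and has distribution function $\Psi(\cdot,y,u)$. So the pair $\PP(\Theta\le t\mid y_0=y)$, $\Psi(t,y,u)$ solves the same system, and $J=\Psi$ on $D$.
\end{proof}

\begin{proof}[Proof of Part (ii)]
Let
\[
S(t,y):=\frac1{y+t\eta(y)}\exp\Big(-\int_y^{\beta(t)}\frac{\de z}{z+t\eta(z)}\Big),\qquad W:=t\eta S .
\]
Then $W+yS=\Phi$ on $D$ and $(y+t\eta)S_y=-t\eta'S$. This gives $S_y\le0$ and $W_y=-yS_y$. Finally,
\[
\frac{S_t}{S}=\Big[\frac{\eta(z)}{z+t\eta(z)}\Big]_{z=y}^{z=\beta(t)}+\int_y^{\beta(t)}\frac{\eta(z)\,\de z}{(z+t\eta(z))^2}
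=\int_y^{\beta(t)}\frac{z\eta'(z)\,\de z}{(z+t\eta(z))^2}\ge0 .\qedhere
\]
\end{proof}

Averaging $\eta(sy)$ over $s$ with a smooth density supported in $[1,1+1/n]$ or in $[1-1/n,1]$, we can approximate $\eta$ from above or from below by functions of the same kind which are smooth on $(0,\infty)$. The next lemma allows us to pass to the limit.

\begin{lem}\label{lem:prop}
Let $a\ge0$ and $h,u>0$.
\begin{enumerate}[label=(\roman*)]
\item If $u_n\to u$ and $\eta_n\to\eta$ at all continuity points of $\eta$ in $(0,\infty)$, then the corresponding values of $\Psi$ and $\Phi$ converge.
\item $\Psi$ and $\Phi$ are non-decreasing and concave in $h$.
\item If $\eta(y)=y$ and $\ell=\log(u/h)\ge a>0$, then $\Psi$ and $\Phi$ are the two expressions in \eqref{intro-main}. Moreover, with the modified Bessel functions $I_k$,
\[
\Psi(a,h,u)=e^{-a-\ell}\sum_{k\in\mathbb Z}(a/\ell)^{|k|/2}I_k(2\sqrt{a\ell})\le e^{-(\sqrt\ell-\sqrt a)^2},
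\]
and $\Psi(a,h,u)\sim(4\pi)^{-1/2}(a\ell)^{-1/4}e^{-(\sqrt\ell-\sqrt a)^2}$ as $u\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\Gamma_n\to\Gamma$ locally uniformly on $(0,\infty)$, and the claim for $\Phi$ follows. Almost surely, all $y_k$ are continuity points of $\eta$, and no index beyond the first $k$ with $y_k\ge\sup_nu_n$ affects the minima. Thus $\Theta_n\to\Theta$ almost surely. None of the terms in the minimum defining $\Theta$ has an atom in $(0,\infty)$, so the claim for $\Psi$ holds if $a>0$. For $a=0$ we have $\Psi=1\wedge(h/u)$.

(ii) For smooth $\eta$, the derivative in $h$ on $(0,\beta(a))$ is $S$, which is positive and non-increasing, and the value $1$ is reached at $\beta(a)$. The general case follows from (i).

(iii) The formula for $\Phi$ is immediate. Let $p_k:=\PP(N_t-N'_\ell=k)$ with $\ell=\log(u/y)$, and $P_k:=\sum_{j\ge k}p_j$. Then $\partial_tP_k=p_{k-1}$ and $y\,\partial_yP_k=p_k$. By symmetry, $P_0+P_1=1$ when $t=\ell$. Hence $J=P_0+P_1$ and $W=P_1+P_2$ satisfy \eqref{system}, which was shown above to imply $J=\Psi$. The remaining claims follow from $p_k=e^{-t-\ell}(t/\ell)^{k/2}I_k(2\sqrt{t\ell})$ and the standard facts $0\le I_k=I_{-k}\le I_0$, $\sum_kI_k(x)=e^x$ and $I_0(x)\sim e^x/\sqrt{2\pi x}$.
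\end{proof}

We will use the product rule in the following form.

\begin{lem}\label{lem:ito}
Let $Z=M+C$ and $V=P+QZ$, where $M$ is a c\`adl\`ag local martingale and $C,P,Q$ are adapted c\`adl\`ag processes of finite variation. Let $\alpha$ be predictable with $\sum_{0<s\le t}|\alpha(s)-Q(s^-)|<\infty$ for all $t$, and let $\alpha$ and $Q$ be bounded. Then
\[
V(t)=V(0)+\int_0^t\alpha\,\de M+\int_0^t\big(\de P^c+Z\,\de Q^c+Q\,\de C^c\big)+\sum_{0<s\le t}\big(\Delta V(s)-\alpha(s)\Delta M(s)\big).
\]
\end{lem}

\begin{proof}
For $\alpha(s)=Q(s^-)$ this is integration by parts. In general, the process $K(t):=\sum_{0<s\le t}(\alpha(s)-Q(s^-))$ is predictable and of finite variation. Hence $\int_0^t\Delta K\,\de M=\sum_{0<s\le t}\Delta K(s)\Delta M(s)$ by \cite[Proposition I.4.49]{JS}.
\end{proof}

We call the second integral in Lemma \ref{lem:ito} the \emph{continuous drift} of $V$.

\begin{thm}[Optimal stochastic Gronwall lemma]\label{thm:tail}
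Let $X\ge0$ be adapted and right-continuous. Let $A$ and $H$ be adapted, non-decreasing and c\`adl\`ag with $A(0)=0\le H(0)$, and let $M$ be a c\`adl\`ag local martingale with $M(0)=0$. Suppose that
\begin{equation}\label{ass}
X(t)\le\int_0^t\eta(X^*(s^-))\,\de A(s)+M(t)+H(t),\qquad t\ge0 .
\end{equation}
Then the following statements hold for all $T,a,u>0$.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is predictable and $\E H(T)<\infty$, then
\[
\PP_0\big(X^*(T)\ge u,\ A(T)\le a\big)\le\Psi\big(a,\E_0H(T),u\big).
\]
\item If $A$ is predictable, and $H$ is predictable or $M$ has no negative jumps, then for all $w>0$
\[
\PP_0\big(X^*(T)\ge u,\ A(T)\le a,\ H(T)\le w\big)\le\Psi\big(a,\E_0[H(T)\wedge w],u\big).
\]
\item If $A(T)\le a$ and $\E H(T)<\infty$, then, without any predictability,
\[
\PP_0\big(X^*(T)\ge u\big)\le\Phi\big(a,\E_0H(T),u\big).
\]
\item These bounds are optimal for every $\eta$. Let $H\equiv h>0$ and allow the probability space to vary. For each continuous deterministic $A$ with $A(T)=a$, the supremum of $\PP(X^*(T)\ge u)$ over all continuous $X,M$ satisfying \eqref{ass} is $\Psi(a,h,u)$. The value $\Phi(a,h,u)$ is attained with an adapted $A\le a$.
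\end{enumerate}
\end{thm}

By concavity in $h$, the estimates also hold without conditioning.

\begin{proof}
\textbf{Reductions.} Stop all processes at $T\wedge\inf\{t:X^*(t)\ge u\}$. This does not decrease the probabilities to be estimated, and the integrand in \eqref{ass} is now at most $\eta(u)$ up to that time. The right-hand side $Z$ of \eqref{ass} is then c\`adl\`ag, dominates $X$, and satisfies
\begin{equation}\label{Z}
0\le Z(t)=\int_0^t\gamma\,\de A+M(t)+H(t),\qquad 0\le\gamma(s)\le\eta(Z^*(s^-)),
\end{equation}
with a predictable $\gamma$. From now on we use only \eqref{Z}, and we estimate $Z^*$.

In (a) and (b), let $\Pi:=\{A\le a\}$. In (b) we may assume $H(0)\le w$, and if $H$ is predictable we take $\Pi:=\{A\le a,\,H\le w\}$ instead. The set $\Pi$ is predictable and its sections are intervals $[0,\rho]$ or $[0,\rho)$. Multiply $\de A$, $\de M$ and $\de H$ by $\one_\Pi$. The new process $Z$ agrees with the old one on $\Pi$ and equals $Z(\rho)$ or $Z(\rho^-)$ afterwards, so \eqref{Z} persists. In the remaining case of (b), $M$ still has no negative jumps. There we also stop at $\inf\{t:H(t)>w\}$ and replace $H$ by $H\wedge w$. The last jump of $Z$ is non-negative, so \eqref{Z} again persists. None of this changes $Z$ on the event under consideration. We may therefore assume $A\le a$ in all parts, and (b) is reduced to (a).

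Next, as in \cite[proof of Theorem 2.2(c)]{MS}, we pass to a constant $H$. Add the positive process $\eps+\E[H(T)\mid\F_t]-H(t)$ to $Z$. Then \eqref{Z} holds with a new local martingale and $H\equiv h:=\eps+\E_0H(T)$. At the end we let $\eps\downarrow0$. By Lemma \ref{lem:prop}(i), it suffices to prove
\begin{equation}\label{goal}
\PP_0\big(Z^*(T)>u\big)\le\Upsilon(a,h,u)
\end{equation}
for smooth $\eta$ and all $u$, where $\Upsilon=\Psi$ in (a) and $\Upsilon=\Phi$ in (c). Restricting to an event in $\F_0$, we may assume $h<\beta(a)$.

\medskip\noindent\textbf{Parts (a) and (b).} Take $W,S$ from Lemma \ref{lem:bell} and put $v(t,x,y):=W(t,y)+xS(t,y)$. On $D$ we have $W\ge0$, $W_t\ge\eta S$ and
\begin{equation}\label{vy}
v_y=(x-y)S_y,\qquad\text{so that } v_y\le0\text{ for }y\le x .
\end{equation}
Let $\theta:=a-A$, stop all processes at $\tau:=\inf\{s:Z(s)\ge\beta(\theta(s))\}>0$, and define
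\[
Y(s):=\sup\{Z(s'):s'\le s,\ s'<\tau\},\qquad V:=v(\theta,Z,Y).
\]
Since $\beta(\theta)$ is non-decreasing, $(\theta,Y)$ stays in $D$. Thus $V\ge0$ and $V(0)=\Upsilon(a,h,u)$. The event in \eqref{goal} is contained in $\{\tau\le T\}$. There, $b:=\beta(\theta(\tau))$ lies in $[Y(\tau),Z(\tau)]$, and \eqref{vy} gives
\begin{equation}\label{hit}
V(\tau)\ge v(\theta(\tau),b,Y(\tau))\ge v(\theta(\tau),b,b)=1 .
\end{equation}

We apply Lemma \ref{lem:ito} with $P=W(\theta,Y)$, $Q=S(\theta,Y)$ and $\alpha(s):=S(\theta(s),Y(s^-))$. The process $\alpha$ is predictable because $A$ is, and $|\alpha(s)-Q(s^-)|$ is at most a constant times $\Delta A(s)$. The continuous drift of $V$ has the differential
\begin{equation}\label{drift}
(\gamma S-W_t-ZS_t)\,\de A^c+(Z-Y)S_y\,\de Y^c .
\end{equation}
The first term is non-positive. The second vanishes because $\de Y^c$ is carried by $\{Z=Y\}$.

For the jumps, fix $s$ and write $(t,x,y):=(\theta,Z,Y)(s^-)$ and $\delta:=\Delta A(s)$. Either $Y(s)=y$ or $Y(s)=Z(s)>y$. Hence, by \eqref{vy} and \eqref{Z},
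\begin{equation}\label{jump}
V(s)\le v(t-\delta,Z(s),y),\qquad 0\le Z(s)\le x+\delta\eta(y)+\Delta M(s).
\end{equation}
Since $S_t\ge0$, Lemma \ref{lem:bell}(i) gives $W(t-\delta,y)+\delta\eta(y)S(t-\delta,y)\le W(t,y)$. Also $xS(t-\delta,y)\le xS(t,y)$, as $x\ge0$. It follows that $V(s)\le v(t,x,y)+S(t-\delta,y)\Delta M(s)$, that is, $\Delta V\le\alpha\Delta M$.

Altogether, $0\le V\le V(0)+\int\alpha\,\de M$. The right-hand side is a non-negative local martingale, so $\E_0V(T)\le V(0)$. Together with \eqref{hit}, this proves \eqref{goal}.

\medskip\noindent\textbf{Part (c).} We argue in the same way with the functions of Lemma \ref{lem:bell}(ii) and with $\alpha(s):=Q(s^-)$. Only the estimate after \eqref{jump} changes. Now $v(t,x,y)=(x+t\eta(y))S(t,y)$, and $S_t\ge0$ yields
\[
V(s)\le\big(Z(s)+(t-\delta)\eta(y)\big)S(t,y)\le\big(x+t\eta(y)+\Delta M(s)\big)S(t,y).
\]
So again $\Delta V\le\alpha\Delta M$.

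\medskip\noindent\textbf{Part (d).} If $h\ge\beta(a)$, the level $u$ is reached with $M=0$ by a deterministic $X$. Let $h<\beta(a)$.

We begin with $\Psi$. By a time change we may take $A(t)=t$ and $T=a$. By Lemma \ref{lem:prop}(i) and approximation from below, we may take $\eta$ smooth. By continuity of $\Psi$ in $u$, it then suffices to find processes $X_n$ satisfying \eqref{ass} such that
\begin{equation}\label{lower}
\liminf_{n\to\infty}\PP\big(X_n^*(a)\ge u'\big)\ge\Psi(a,h,u)\qquad\text{for all }u'<u .
\end{equation}
Let $B$ be a Brownian motion and let $X=X_n$ solve the locally Lipschitz equation
\begin{equation}\label{extremal}
\de X=\eta(X^*)\,\de t+nXG\,\de B,\qquad X(0)=h,\qquad G(t):=\beta(a-t)-X(t).
\end{equation}
We have $\de G=\big(\eta(\beta(a-t))-\eta(X^*)\big)\de t-nXG\,\de B$. As long as $X$ and $G$ are positive, they are bounded by $u$ and have non-negative drifts. Each therefore dominates a positive multiple of a stochastic exponential with bounded integrand. So the solution exists on $[0,a]$ and $X,G>0$ there.

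The martingale $M=\int nXG\,\de B=X-h-\int\eta(X^*)\,\de t$ is bounded uniformly in $n$. It\^o's isometry and the Cauchy--Schwarz inequality give $\E\int_0^aXG\,\de t=O(1/n)$. We can thus choose deterministic $t_n\in[a-n^{-1/2},a]$ with $\E[X(t_n)G(t_n)]\to0$. For the process $v(a-t,X,X^*)$, the drift \eqref{drift} equals $-XS_t\,\de t$, and $S_t(a-t,X^*)\le c\,G$ by Lemma \ref{lem:bell}(i). Since $v(0,x,y)=x/u$, we obtain
\[
\Psi(a,h,u)=\E\,v\big(a-t_n,X(t_n),X^*(t_n)\big)+O(1/n)=\E X(t_n)/u+o(1).
\]
For large $n$ we have $G(t_n)\ge(u-u')/2$ on $\{X(t_n)<u'\}$, so this event contributes $o(1)$ to $\E X(t_n)$. As $X\le u$, \eqref{lower} follows.

For $\Phi$, let $b:=\beta(a)$ and let $\zeta>h$ be a random variable with hazard rate $1/(z+a\eta(z))$ on $(h,b]$. Then $\PP(\zeta>b)=\Phi(a,h,u)$. For $0\le t\le b-h$ put
\begin{gather*}
X(t):=(h+t)\one_{\{h+t<\zeta\}},\qquad A(t):=a\one_{\{\zeta\le h+t\}},\\
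M(t):=t\wedge(\zeta-h)-\big(\zeta+a\eta(\zeta)\big)\one_{\{\zeta\le h+t\}} .
\end{gather*}
Then $M$ is a martingale in its own filtration and \eqref{ass} holds with equality. Afterwards keep $M$ constant. On $\{\zeta>b\}$ let $A$ grow continuously from $0$ to $a$ and put $X=\beta(a-A)$, so that $X$ reaches $u$. Finally, rescale time to $[0,T]$.
\end{proof}

\begin{cor}\label{cor:osgood}
Let $a>0$. If $\int_0^1\de z/\eta(z)=\infty$, then $\Psi$ and $\Phi$ tend to $0$ as $h\to0$. If $\int_1^\infty\de z/\eta(z)=\infty$, then they tend to $0$ as $u\to\infty$.
\end{cor}

\begin{proof}
Parts (c) and (d) show that $\Psi\le\Phi$. In the first case $\beta(a)>0$, and in the second case $\beta(a)\to\infty$. The integral in \eqref{def} then diverges in the limit, because for all $k\in\mathbb Z$
\[
\int_{2^{k-1}}^{2^k}\frac{\de z}{z+a\eta(z)}\ge\frac{2^{k-1}}{2^k+a\eta(2^k)}\ge\frac1{2(1+a)}\Big(1\wedge\int_{2^k}^{2^{k+1}}\frac{\de z}{\eta(z)}\Big).\qedhere
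\]
\end{proof}

The extremal processes above depend on $u$, so the best constants for moments need a separate argument. For $p\in(0,1)$ put $q:=p/(1-p)$ and
\[
k_p(\delta):=\begin{dcases}1+q\delta,&0\le\delta\le1,\\ \delta^p/(1-p),&\delta\ge1,\end{dcases}
\qquad
\Ep(t):=e^{qA^c(t)}\prod_{0<s\le t}k_p(\Delta A(s)).
\]
Since $k_p(\delta)\le1+q\delta$, we have $\Ep(T)\le e^{qA(T)}$, with strict inequality if $A$ has a jump in $(0,T]$. For instance, if $A$ consists of $n$ unit jumps, the factor $e^{np/(1-p)}$ coming from \eqref{geiss} becomes $(1-p)^{-n}$.

\begin{thm}[Optimal moment estimates]\label{thm:mom}
In the setting of Theorem \ref{thm:tail}, let $\eta(y)=y$, let $A$ be predictable and let $p\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is predictable or $M$ has no negative jumps, then
\[
\E_0\big[X^*(T)^p/\Ep(T)\big]\le c_p\,\E_0\big[H(T)^p\big].
\]
\item If $\E H(T)<\infty$, then
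\[
\E_0\big[X^*(T)^p/\Ep(T)\big]\le\frac1{1-p}\big(\E_0H(T)\big)^p .
\]
\item For each deterministic $A$ with $\Delta A(T)=0$, the constants in (a) and (b) are best possible, even among continuous $H$ and $M$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Part (a).} By right-continuity and the deterministic Gronwall lemma, $X^*$ cannot become infinite in finite time. So we may again work with \eqref{Z}, and we may assume $H\ge\eps>0$. For $x\in\R$ and $y>0$ let
\[
b(x,y):=y^p+qxy^{p-1},\qquad\text{so that}\qquad b_y=py^{p-2}(y-x).
\]
For $x,\delta\ge0$ and $y'\ge y$ we have
\begin{gather}
b(x,x\vee y)\le b(x,y')\le b(x,y)+(y')^p-y^p,\label{b1}\\
b\big(x+\delta y,(1\vee\delta)y\big)\le k_p(\delta)y^p+qxy^{p-1}\le k_p(\delta)\,b(x,y).\label{b2}
\end{gather}
Put $Y:=Z^*\vee(H/p)$ and $V:=b(Z,Y)/\Ep$. Then $V\ge(Z^*)^p/\Ep$ and $V(0)\le c_pH(0)^p$. We use Lemma \ref{lem:ito} with $P=Y^p/\Ep$ and $Q=qY^{p-1}/\Ep$. The differential of the continuous drift is $1/\Ep$ times
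\[
pY^{p-2}(Y-Z)\,\de Y^c+qY^{p-1}\de H^c+q\big(\gamma Y^{p-1}-b(Z,Y)\big)\de A^c .
\]
The last term is non-positive. Near a continuity time of $Z$ and $Y$ at which $Z<Y$, the process $Y$ is the maximum of a constant and $H/p$. So the first term is at most $p^{-p}\de(H^p)^c$. Since $Y\ge H/p$, the second is at most $qp^{-p}\de(H^p)^c$. As $(1+q)p^{-p}=c_p$ and $\Ep\ge1$, the total is at most $c_p\,\de(H^p)^c$.

For the jumps, fix $s$ and write $(x,y):=(Z,Y)(s^-)$, $\delta:=\Delta A(s)$ and $x':=Z(s)-\Delta H(s)$. Let $y_1:=y\vee(H(s)/p)$ if $H$ is predictable, and $y_1:=y$ otherwise. Put
\[
z_1:=(1\vee\delta)y_1,\qquad z_2:=z_1\vee(H(s)/p),\qquad\alpha(s):=qz_1^{p-1}/\Ep(s).
\]
In both cases $\alpha$ is bounded and predictable, and pathwise $\alpha(s)-Q(s^-)=O(\Delta A(s)+\Delta H(s))$. In the first case $z_2=z_1$, and in the second case $x'\ge0$. Hence \eqref{b1} and \eqref{b2} give
\begin{align*}
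b(Z(s),Y(s))&\le b(Z(s),z_2)\le b(x',z_1)+(z_2^p-z_1^p)+qz_2^{p-1}\Delta H(s),\\
b(x',z_1)&\le b(x+\delta y_1,z_1)+qz_1^{p-1}\Delta M(s)\\
&\le k_p(\delta)\big(b(x,y)+(y_1^p-y^p)\big)+qz_1^{p-1}\Delta M(s).
\end{align*}
One of $z_2^p-z_1^p$ and $y_1^p-y^p$ is zero, and the other is at most $p^{-p}\Delta(H^p)(s)$. By concavity, $qz_2^{p-1}\Delta H(s)\le qp^{-p}\Delta(H^p)(s)$. Dividing by $\Ep(s)=k_p(\delta)\Ep(s^-)$, we get $\Delta V\le\alpha\Delta M+c_p\Delta(H^p)$. Thus $0\le V\le\int\alpha\,\de M+c_pH^p$, and the claim follows by localization and Fatou's lemma.

\medskip\noindent\textbf{Part (b).} As in Theorem \ref{thm:tail}, we may assume $H\equiv h=\eps+\E_0H(T)$. Repeat the argument with $Y:=Z^*$, $y_1:=y$ and $z_2:=z_1$. It gives $V\le V(0)+\int\alpha\,\de M$, where $V(0)=h^p/(1-p)$.

\medskip\noindent\textbf{Part (c).} By a \emph{run} from $x$ we mean a Brownian motion started at $x$, stopped at $0$, and time-changed so that it ends within a prescribed time interval. It is a continuous local martingale, and its maximum has the law of $x/\vartheta$ with $\vartheta$ uniform on $(0,1)$. Observe that
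\[
\E\big[(1\vee(\delta/\vartheta))^p\big]=k_p(\delta).
\]
Take continuity points $0=t_0<\dots<t_m=T$ of $A$ and a small $\sigma>0$. Suppose that continuous processes with $X=M+H\ge0$ and $X(\sigma)=0$ are given on $[0,\sigma]$, and keep $H$ constant afterwards. On $J_i:=(t_{i-1}\vee\sigma,t_i-\sigma]$ let $\de X=X^*(t_{i-1}\vee\sigma)\,\de A$, and on $[t_i-\sigma,t_i]$ make an independent run. Then \eqref{ass} holds and
\[
\E X^*(T)^p=\E X^*(\sigma)^p\prod_{i=1}^mk_p\Big(\int_{J_i}\de A\Big).
\]
The product tends to $\Ep(T)$ if first $\sigma$ and then the mesh tend to zero. For (b), take $H\equiv1$ and a single run on $[0,\sigma]$, so that $\E X^*(\sigma)^p=1/(1-p)$.

For (a), we use on $[0,\sigma]$ a variant of the example in \cite{GS}. Let $\eps\in(0,1)$ and $\varrho:=(1-\eps)^{-1/p}$, and start from $X=H=0$. In trial $k=0,\dots,n-1$, raise $H$ and $X$ continuously by $\eps\varrho^k$ and then make a run. The run reaches $\varrho^k$ with probability $\eps$; if it does, make no further trials. Since $(1-\eps)\varrho^p=1$ and $H\le\eps\varrho^{k+1}/(\varrho-1)$ after trial $k$,
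\[
\E X^*(\sigma)^p\ge\frac{n\eps}{1-p},\qquad\E H(\sigma)^p\le\Big(\frac{\eps\varrho}{\varrho-1}\Big)^p(n\eps+1).
\]
The ratio of these bounds tends to $c_p$ as $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{remark}
Theorem \ref{thm:tail} is optimal in terms of the data which enter it, namely a bound for $A(T)$ and the mean of $H(T)$. We do not determine the best tail bound for a prescribed discontinuous $A$, or for a predictable $H$ with a prescribed non-degenerate law.
\end{remark}

\begin{counterexample}
Predictability of $A$ cannot be omitted in Theorem \ref{thm:mom} or in \eqref{geiss}, whatever the constants. Let $\eta(y)=y$ and $H\equiv1$. For every $u\ge e^a$, Theorem \ref{thm:tail}(d) provides an example with adapted $A\le a$ and
\[
\E X^*(T)^p\ge u^p(e^a/u)^{1/(1+a)} .
\]
This is unbounded in $u$ if $p>1/(1+a)$. For $p<1/(1+a)$, on the other hand, Theorem \ref{thm:tail}(c) gives a uniform bound.
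\end{counterexample}

\section{Well-posedness and Optimal Bounds for Path-dependent SDEs}\label{sec:sde}

Let $\Lambda$ be predictable, non-decreasing and c\`adl\`ag with $\Lambda(0)=0$. Let $\tilde M$ be an orthogonal martingale measure on a Lusin space $U$ in the sense of \cite{W}, and assume that
\[
\big\langle\tilde M(E),\tilde M(E')\big\rangle_t=\int_0^t\nu_s(E\cap E')\,\de\Lambda(s)
\]
for a predictable kernel $\nu$. Taking a one-point space $U$, we see that every square integrable c\`adl\`ag martingale starting at $0$ is admissible. Write $|G|_{\nu_t}^2:=\int_U|G(\xi)|^2\nu_t(\de\xi)$. If $G$ is predictable and $\int_0^t|G|^2_{\nu_s}\de\Lambda<\infty$ for all $t$, then $N=\iint G\,\de\tilde M$ is a locally square integrable martingale with $\langle N\rangle=\int|G|_{\nu_s}^2\de\Lambda$. Lenglart's inequality \cite{L} gives
\begin{equation}\label{leng}
\PP\Big(\sup_{t\le T}|N(t)|^2\ge c\Big)\le\frac wc+\PP\big(\langle N\rangle_T\ge w\big),\qquad c,w>0 .
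\end{equation}
Following \cite{GK}, we use the quadratic form
\[
\mathcal Q_t(v,F,G):=2\langle v,F\rangle+|F|^2\Delta\Lambda(t)+|G|_{\nu_t}^2 .
\]
If $\de X=F\,\de\Lambda+\de N$ with predictable $F$, then It\^o's formula shows that
\begin{equation}\label{itosq}
|X(t)|^2-|X(0)|^2-\int_0^t\mathcal Q_s\big(X(s^-),F(s),G(s)\big)\,\de\Lambda(s)\quad\text{is a local martingale}.
\end{equation}
Indeed, $[N]-\langle N\rangle$ and $[\int F\,\de\Lambda,N]$ are local martingales, the latter by \cite[Proposition I.4.49]{JS}.

For a c\`adl\`ag path $x:[-r,\infty)\to\R^d$, let $\|x\|_t$ and $\|x\|_{t^-}$ be the suprema of $|x|$ over $[-r,t]$ and $[-r,t)$. In \eqref{sde}, the initial path $z$ is c\`adl\`ag and $\F_0$-measurable. The coefficients $f(t,x)$ and $g(t,x)$, in which we suppress $\omega$ and $\xi$, depend only on $x|_{[-r,t)}$. We assume that they become predictable (jointly with $\xi$) when an adapted c\`adl\`ag process is substituted for $x$. If $\Lambda$ is continuous, progressive measurability of $f$ suffices.

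\begin{hyp}\label{hyp}
There are non-negative predictable processes $K$ and $L_R$, $R>0$, almost surely locally integrable with respect to $\Lambda$, and functions $\eta,\eta_R$ as in Section \ref{sec:gron} with
\[
\int_1^\infty\frac{\de v}{\eta(v)}=\int_0^1\frac{\de v}{\eta_R(v)}=\infty,
\]
such that for all $t,R>0$, all $\omega$ and all $x,y$ with $\|x\|_{t^-},\|y\|_{t^-}\le R$:
\begin{enumerate}[label=(C\arabic*)]
\item $\mathcal Q_t\big(x(t^-)-y(t^-),f(t,x)-f(t,y),g(t,x)-g(t,y)\big)\le L_R(t)\,\eta_R\big(\|x-y\|_{t^-}^2\big)$;
\item $\mathcal Q_t\big(x(t^-),f(t,x),g(t,x)\big)\le K(t)\,\eta\big(\|x\|_{t^-}^2\big)$;
\item $f(t,\cdot)$ is continuous with respect to $\|\cdot\|_{t^-}$;
\item $|f(t,x)|+|g(t,x)|_{\nu_t}^2\le L_R(t)$.
\end{enumerate}
\end{hyp}

The setting of \cite[Theorem 3.2]{MS} is the case $\Lambda(t)=t$, $\eta(v)=1+v$, $\eta_R(v)=v$, with deterministic $\nu,K,L_R$ and square integrable $\|z\|_0$. There $f$ may also depend on $x(t)$, but freezing $x$ at $t^-$ does not change an integral with respect to $\de t$.

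Let $\kappa(n,t):=k/n$ for $t\in(k/n,(k+1)/n]$. The Euler approximation $X^n$ equals $z$ on $[-r,0]$ and is defined on successive grid intervals by
\begin{equation}\label{euler}
\de X^n(t)=f(t,x^n_t)\,\de\Lambda(t)+\int_Ug(t,x^n_t)\,\tilde M(\de t,\de\xi),\qquad x^n_t:=X^n(\cdot\wedge\kappa(n,t)).
\end{equation}
The integrals exist by (C4).

\begin{thm}\label{thm:sde}
Assume Hypothesis \ref{hyp}. Then \eqref{sde} has exactly one strong solution $X$, and $\|X^n-X\|_T\to0$ in probability for every $T>0$. For all $a,u>0$,
\begin{equation}\label{apriori}
\PP_0\Big(\|X\|_T^2\ge u,\ \int_0^TK\,\de\Lambda\le a\Big)\le\Psi\big(a,\|z\|_0^2,u\big).
\end{equation}
This bound is optimal for every $\eta$ as in Hypothesis \ref{hyp}. More precisely, for $K\equiv1$, $\Lambda(t)=t$, $T=a$ and $z\equiv\sqrt h>0$, it is the supremum of the left-hand side over scalar equations with Wiener noise and deterministic locally Lipschitz coefficients satisfying (C2).
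\end{thm}

\begin{proof}
We follow the Euler method as used in \cite{MS,G2}. The general clock requires a different argument for (i) below. Fix $T$ and put
\[
\tau^n_R:=T\wedge\inf\{t\ge0:\|X^n\|_t>R\},\qquad\Lambda_R:=\int_0^\cdot L_R\,\de\Lambda,
\]
\[
\pi^n(t):=\one_{\{0<t\le\tau_R^n\}}\|X^n-x^n_t\|_{t^-}.
\]
The process $\pi^n$ is predictable and at most $2R$. We prove the following statements.
\begin{enumerate}[label=(\roman*)]
\item If $\phi\ge0$ is non-decreasing with $\phi(0^+)=0$, then $\int_0^T\phi(\pi^n)\,\de\Lambda_R\to0$ in probability.
\item $\lim_{R\to\infty}\limsup_{n\to\infty}\PP(\tau^n_R<T)=0$.
\item $\|X^n-X^m\|_T\to0$ in probability as $n,m\to\infty$.
\item The limit solves \eqref{sde} on $[0,T]$.
\end{enumerate}

\noindent\textbf{Proof of (i):} For $v>0$, the time $\sigma(v):=T\wedge\inf\{t:\Lambda_R(t)\ge v\}$ is positive and predictable, and
\[
\int_0^T\phi(\pi^n)\,\de\Lambda_R=\int_0^{\Lambda_R(T)}\phi\big(\pi^n(\sigma(v))\big)\,\de v .
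\]
By dominated convergence on bounded $v$-intervals, it suffices to show that $\pi^n(\sigma)\to0$ in probability for each $\sigma=\sigma(v)$. Let $(\sigma_j)$ announce $\sigma$, and let $I^{n,j}$ be the integral of the indicator of $(\sigma_j,\sigma)\cap(0,\tau^n_R]$ with respect to $X^n$. By (C4), the variation of its drift and the angle bracket of its martingale part are at most $\Lambda_R(\sigma^-)-\Lambda_R(\sigma_j)$. This bound does not depend on $n$ and tends to $0$ as $j\to\infty$. By \eqref{leng}, $\sup_t|I^{n,j}(t)|\to0$ in probability as $j\to\infty$, uniformly in $n$. On $\{\sigma-\sigma_j>1/n\}$ we have $\pi^n(\sigma)\le2\sup_t|I^{n,j}(t)|$. Now let $n\to\infty$ and then $j\to\infty$.

\medskip\noindent\textbf{Proof of (ii):} Let $Z:=|X^n|^2-|z(0)|^2+\|z\|_0^2$, stopped at $\tau^n_R$. Up to that time, $Z^*(t)\ge\|X^n\|_t^2$. In \eqref{itosq}, replacing $X^n(s^-)$ by $x^n_s(s^-)$ changes the integrand by at most $2L_R\pi^n$. So, by (C2), $Z$ satisfies \eqref{ass} with the predictable processes
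\[
A=\int_0^\cdot K\,\de\Lambda,\qquad H=\|z\|_0^2+2\int_0^\cdot\pi^n\,\de\Lambda_R .
\]
Theorem \ref{thm:tail}(b) and (i) give
\[
\limsup_{n\to\infty}\PP(\tau^n_R<T)\le\Psi(a,w,R^2)+\PP(A(T)>a)+\PP\big(\|z\|_0^2>w-1\big).
\]
Let $R\to\infty$, using Corollary \ref{cor:osgood}, and then $a,w\to\infty$.

\medskip\noindent\textbf{Proof of (iii):} Let $Z:=|X^n-X^m|^2$, stopped at $\tau^n_R\wedge\tau^m_R$. Up to that time,
\[
\|x^n_t-x^m_t\|_{t^-}\le3\max\big\{Z^*(t^-)^{1/2},\pi^n(t),\pi^m(t)\big\}.
\]
Put $\phi(v):=4v+\eta_R(9v^2)$. The condition on $\eta_R$ forces $\phi(0^+)=0$. By \eqref{itosq}, (C1) and (C4), $Z$ satisfies \eqref{ass} with $\eta_R(9\,\cdot)$ in place of $\eta$, with $A=\Lambda_R$, and with $H=\int_0^\cdot(\phi(\pi^n)+\phi(\pi^m))\,\de\Lambda_R$. Hence, for the corresponding function $\Psi$,
\[
\PP(Z^*(T)\ge u)\le\Psi(a,w,u)+\PP(\Lambda_R(T)>a)+\PP(H(T)>w).
\]
Let $n,m\to\infty$, then $w\to0$, and then $a\to\infty$. By (i) and Corollary \ref{cor:osgood}, $Z^*(T)\to0$ in probability. Now (iii) follows from (ii).

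\medskip\noindent\textbf{Proof of (iv):} By (iii), there is an adapted c\`adl\`ag $X$ with $\|X^n-X\|_T\to0$ in probability. Define $\tau_R$ for $X$ as $\tau^n_R$ was defined for $X^n$. For $0<t\le\tau_R\wedge\tau^n_R$,
\[
\|x^n_t-X\|_{t^-}\le d_n(t):=\|X^n-X\|_T+\pi^n(t).
\]
By (i), along a subsequence we almost surely have $d_n\to0$ boundedly and in $\de\Lambda_R$-measure on $[0,T]$. For the same $t$, (C4) and (C1) give
\[
|f(t,x^n_t)-f(t,X)|\le2L_R(t),\qquad|g(t,x^n_t)-g(t,X)|_{\nu_t}^2\le L_R(t)\,\phi(d_n(t)).
\]
Using (C3) and dominated convergence, we find along this subsequence
\[
\int_0^{\tau_R\wedge\tau^n_R}\Big(|f(t,x^n_t)-f(t,X)|+|g(t,x^n_t)-g(t,X)|^2_{\nu_t}\Big)\de\Lambda(t)\to0\quad\text{a.s.}
\]
The argument applies within any subsequence, so the full sequence converges in probability. By (ii), the same is true with upper limit $T$. In view of \eqref{leng}, we can pass to the limit in \eqref{euler}.

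\medskip\noindent\textbf{Uniqueness and the estimate:} Given two solutions, stop them when the norm of either exceeds $R$. The square of their distance satisfies \eqref{ass} with $\eta_R$, $A=\Lambda_R$ and $H=0$. It therefore vanishes, by Theorem \ref{thm:tail}(a) and Corollary \ref{cor:osgood}. Next, $|X|^2-|z(0)|^2+\|z\|_0^2$ satisfies \eqref{ass} with $A=\int K\,\de\Lambda$ and $H\equiv\|z\|_0^2$. Theorem \ref{thm:tail}(b) with $w\to\infty$ gives \eqref{apriori}.

\medskip\noindent\textbf{Optimality:} As in Theorem \ref{thm:tail}(d), we may assume that $\eta$ is smooth on $(0,\infty)$. Choose a locally Lipschitz $\tilde\eta$ with $0\le\tilde\eta\le\eta$ and $\tilde\eta=\eta$ on $[h,\infty)$. For $n\ge0$ and $\eps\in(0,h)$ let
\begin{gather*}
\varsigma(t,x):=n\big(\beta((a-t)^+)-x(t^-)^2\big)^+,\qquad g(t,x):=\tfrac12\varsigma(t,x)\,x(t^-),\\
f(t,x):=\Big(\frac{\tilde\eta(\|x\|_{t^-}^2)}{2(x(t^-)^2\vee\eps)}-\frac{\varsigma(t,x)^2}{8}\Big)x(t^-).
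\end{gather*}
These coefficients are locally Lipschitz and satisfy $2x(t^-)f+g^2\le\eta(\|x\|_{t^-}^2)$. If $h\ge\beta(a)$, take $n=0$; then $\|X\|_a^2\ge u$. If $h<\beta(a)$, It\^o's formula shows that the square of the solution solves \eqref{extremal} until it reaches $\eps$. The solution of \eqref{extremal} is strictly positive, so the probability that this happens on $[0,a]$ tends to $0$ with $\eps$. The claim now follows from \eqref{lower} and the continuity of $\Psi$ in $u$.
\end{proof}

\end{document}
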